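\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Triangularly quadratic BSDEs by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Luo \cite{L} for BSDEs with triangularly quadratic generators and bounded terminal values. The solution is obtained on the whole time interval as the fixed point of one explicit map. The argument needs no change of measure, no John--Nirenberg inequality, no induction over the components and no pasting of local solutions. The local and the global theorem follow from the same two estimates, and one sign condition in the global theorem turns out to be unnecessary. The estimates also apply to generators that depend on the past of the value process.
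\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30.

\section{Introduction}
Given a Brownian motion $W$, an $\mathbb{R}^n$-valued terminal value $\xi$ and a generator $g$, a backward stochastic differential equation (BSDE) asks for adapted processes $Y$ and $Z$ with
\begin{equation*}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T.
\end{equation*}
The linear theory goes back to Bismut \cite{B}, and the Lipschitz theory to Pardoux and Peng \cite{PP}. For bounded $\xi$ and generators of quadratic growth in $z$, the scalar case was settled by Kobylanski \cite{Ko}; see also Briand and Elie \cite{BE}. For $n\ge2$, an example of Frei and dos Reis \cite{FR} shows that there may be no solution.

Positive results for systems therefore rest on smallness or on structure. Tevzadze \cite{T} treats small terminal values, Hu and Tang \cite{HT} diagonally quadratic generators, and Xing and \v{Z}itkovi\'c \cite{XZ} a wide class of Markovian systems. Luo \cite{L} considers a triangular system, in which the $i$th equation may depend quadratically on the first $i$ rows of $Z$. Jackson and \v{Z}itkovi\'c \cite{JZ} solve more general triangular systems by means of sliceability, assuming Malliavin regularity and an a priori boundedness condition. Fan, Hu and Tang \cite{FHT2,FHT3} extend the results of \cite{HT} and \cite{L} to much larger classes of generators; see \cite{FHT4} for amended hypotheses in two theorems of \cite{FHT3}.

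This note concerns Luo's system
\begin{equation}\label{Eq1}
\begin{aligned}
Y^i_t&=\xi^i+\int_t^T\Big(\tfrac12|Z^i_s|^2+f^i(s,Y_s,Z_s)\Big)ds-\int_t^TZ^i_s\,dW_s,\quad i=1,\dots,n,\\
f^i&(t,y,z)=z^il^i(t,y,z)-k^i(t,z)+h^i(t,y,z).
\end{aligned}
\end{equation}
Here $l^i$ and $k^i$ involve only the rows $z^1,\dots,z^{i-1}$ of $z$, the function $k^i\ge0$ is quadratic, and $h$ is subquadratic. Luo proves that \eqref{Eq1} is uniquely solvable for small $T$, and for every $T$ if the $l^i$ are bounded and $h^i\le0$. His proof solves the rows one after another, each under its own probability measure. It controls them with the John--Nirenberg inequality, the equivalence of the $BMO_p$ norms and the invariance of $BMO$ under Girsanov transforms. This gives a contraction on a short interval, after which a separate a priori bound allows local solutions to be pasted together. The proof in \cite{FHT3} also starts from a local contraction, and relies on induction, Girsanov transforms and a theory of scalar quadratic BSDEs with unbounded coefficients.

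We prove both of Luo's theorems from It\^o's formula, martingale representation and Banach's fixed point theorem. We freeze all of $f$, so that the Picard map is explicit:
\begin{equation*}
Y^i_t=\ln E\Big[\exp\Big(\xi^i+\int_t^Tf^i(s,y_s,z_s)\,ds\Big)\,\Big|\,\mathcal{F}_t\Big].
\end{equation*}
Giving the $i$th row the weight $\theta^i$ makes the triangular coupling as small as we please, so that all rows can be estimated at once. A set defined by an exponential moment of $\int|z|^2ds$ is then invariant on all of $[0,T]$ (Lemma \ref{inv}). It\^o's formula for $(e^{Y^i/2}-e^{\bar Y^i/2})^2$ shows that the map is a contraction there (Lemma \ref{con}). The condition $h^i\le0$ is never used. In view of the general results of \cite{FHT2,FHT3}, we claim no priority for its removal; our contribution is the proof.

The individual devices have precedents. The exponential transform is classical and appears in \cite{Ko,L}. Exponential weights in time are standard for Lipschitz BSDEs \cite{EPQ}, and geometric weights are the usual way to make a nilpotent matrix small. The Cauchy--Schwarz argument that yields exponential moments of $\int|Z|^2ds$ for a strictly quadratic generator is adapted from Fan, Hu and Tang \cite{FHT1,FHT2}. Comparing two solutions through a convex function of the pair, here the Hellinger function $(\sqrt u-\sqrt v)^2$, is an idea from the theory of martingales on manifolds; see Kendall \cite{Ke} and Darling \cite{D}.

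Section 2 contains the assumptions and the complete proofs of the two theorems. Section 3, which is not needed for them, treats path dependence.

\section{Preliminaries and main results}
Fix $T\in(0,\infty)$ and a $d$-dimensional Brownian motion $W$ with augmented natural filtration $(\mathcal{F}_t)$. We write $E_t=E[\,\cdot\,|\mathcal{F}_t]$, $|\cdot|$ for the Euclidean norm and $z^i$ for the $i$th row of $z\in\mathbb{R}^{n\times d}$. For a continuous local martingale $N$ with $N_0=0$, the process $\mathcal{E}(N)=\exp(N-\frac12\langle N\rangle)$ is a positive local martingale, hence a supermartingale. We use the following spaces.
\begin{itemize}
\item $\mathcal{S}^\infty(\mathbb{R}^n)$ consists of the continuous adapted processes $y$ for which $\|y\|_{\mathcal{S}^\infty}=\|\sup_{t\le T}|y_t|\,\|_\infty$ is finite.
\item $BMO$ consists of the integrals $z\cdot W=\int_0^\cdot z_s\,dW_s$ with $z$ predictable and
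\begin{equation*}
\|z\cdot W\|^2_{BMO}=\sup_{t\le T}\Big\|E_t\int_t^T|z_s|^2ds\Big\|_\infty<\infty.
\end{equation*}
The conditional expectation has a version continuous in $t$, so a supremum over stopping times gives the same value.
\item $\mathcal{B}$ is the Banach space of pairs $(y,z)$ with $(y,z\cdot W)\in\mathcal{S}^\infty(\mathbb{R}^n)\times BMO$, normed by $\|y\|_{\mathcal{S}^\infty}\vee\|z\cdot W\|_{BMO}$.
\end{itemize}
For $0<\theta\le\frac12$ and $x$ in $\mathbb{R}^n$ or $\mathbb{R}^{n\times d}$, put $|x|_\theta^2=\sum_{i=1}^n\theta^i|x^i|^2$. Summing geometric series gives
\begin{equation}\label{weights}
\sum_i\theta^i\le2\theta,\qquad
\theta^n|x|^2\le|x|_\theta^2\le|x|^2,\qquad
\sum_i\theta^i\sum_{j<i}|x^j|^2\le2\theta|x|_\theta^2.
\end{equation}
The factor $\theta$ in the last inequality is all that we need from triangularity.

In \eqref{Eq1}, $\xi$ is a bounded $\mathcal{F}_T$-measurable vector in $\mathbb{R}^n$. The coefficients $l^i$ take values in $\mathbb{R}^d$, while $k^i$ and $h^i$ are real. All are progressively measurable for fixed $(y,z)$. By convention, $k^1=0$ and $l^1$ does not depend on $z$. We assume that there are $C>0$ and $\alpha\in[-1,1)$ such that, for all arguments and $i=2,\dots,n$:
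\begin{itemize}
\item[(A1)] $|l^1(t,y)|\le C(1+|y|)$ and $|l^1(t,y)-l^1(t,\bar y)|\le C|y-\bar y|$;
\item[(A2)] $|l^i(t,y,z)|\le C(1+|y|)$ and
\[
|l^i(t,y,z)-l^i(t,\bar y,\bar z)|\le C|y-\bar y|+C\sum_{j<i}|z^j-\bar z^j|;
\]
\item[(A3)] $0\le k^i(t,z)\le C(1+\sum_{j<i}|z^j|^2)$ and
\[
|k^i(t,z)-k^i(t,\bar z)|\le C\sum_{j<i}(1+|z^j|+|\bar z^j|)|z^j-\bar z^j|;
\]
\item[(A4)] $|h(t,y,z)|\le C(1+|y|+|z|^{1+\alpha})$ and
\[
|h(t,y,z)-h(t,\bar y,\bar z)|\le C|y-\bar y|+C(1+|z|^{\alpha^+}+|\bar z|^{\alpha^+})|z-\bar z|.
\]
\end{itemize}

\begin{remark}
These are the assumptions of \cite{L}, with the ranges of $\xi$ and $l^i$ written as the equation requires. Theorems \ref{local} and \ref{global} below contain the theorems with the same numbers in the arXiv version of \cite{L}. The constants there also depend on the fixed dimension $n$.
\end{remark}

We record two pointwise bounds on $f$. Let $m=1$ if $|l^i|\le C$ for all $i$, and $m=2$ otherwise. Since $1+\alpha<2$, Young's inequality bounds $|z^il^i+h^i|$ by $\theta^{n+1}|z|^2$ plus a constant multiple of $1+|y|^m$. By (A3) and \eqref{weights}, there is therefore a constant $A_\theta>0$, depending only on $n,\alpha,C,\theta$, such that
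\begin{equation}\label{growth}
\begin{aligned}
f^i(t,y,z)&\le\theta|z|_\theta^2+A_\theta(1+|y|^m),\\
-\sum_i\theta^if^i(t,y,z)&\le(1+2C)\theta|z|_\theta^2+A_\theta(1+|y|^m).
\end{aligned}
\end{equation}
Next, let $|y|,|\bar y|\le R$ and $\rho=1+|z|+|\bar z|$, and write $\delta x=x-\bar x$ for differences. From $\delta(z^il^i)=\delta z^i\,l^i(t,y,z)+\bar z^i\,\delta l^i$ and (A1)--(A4) we get
\begin{equation}\label{lip}
|f^i(t,y,z)-f^i(t,\bar y,\bar z)|\le C(4+R)\Big(\rho|\delta y|+\rho^{\alpha^+}|\delta z|+\rho\sum_{j<i}|\delta z^j|\Big).
\end{equation}

For $(y,z)\in\mathcal{B}$, consider the decoupled system
\begin{equation}\label{frozen}
Y^i_t=\xi^i+\int_t^T\Big(\tfrac12|Z^i_s|^2+F^i_s\Big)ds-\int_t^TZ^i_s\,dW_s,\qquad F^i_s=f^i(s,y_s,z_s).
\end{equation}
By \eqref{growth}, $E\int_0^T|F_s|\,ds<\infty$. Set
\begin{equation*}
\sigma=\frac1{8(1+2C)},\qquad A=\sigma^{-2n}A_\sigma,\qquad
q_t(z)=\ln E_t\exp\Big(\frac18\int_t^T|z_s|_\sigma^2ds\Big)\in[0,\infty].
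\end{equation*}
For a continuous function $\beta:[0,T]\to[0,\infty)$, let $\mathcal{B}_\beta$ be the set of $(y,z)\in\mathcal{B}$ with
\begin{equation}\label{set}
\sum_i\sigma^i|y^i_t|+2q_t(z)\le\beta_t\qquad\text{for all }t\in[0,T].
\end{equation}
By Jensen's inequality, \eqref{set} implies
\begin{equation}\label{bounds}
|y_t|\le\sigma^{-n}\beta_t,\qquad E_t\int_t^T|z_s|^2ds\le4\sigma^{-n}\beta_t.
\end{equation}
Thus $\mathcal{B}_\beta$ is bounded, and it contains $0$. It is closed by the conditional Fatou lemma, because convergence in $\mathcal{B}$ implies a.s.\ convergence of $\int_t^T|z_s|_\sigma^2ds$ along a subsequence.

\begin{lemma}\label{inv}
Suppose that
\begin{equation}\label{ode}
\beta_t\ge6\|\xi\|_\infty+6A\int_t^T(1+\beta_s^m)\,ds,\qquad t\in[0,T].
\end{equation}
Then for every $(y,z)\in\mathcal{B}_\beta$, system \eqref{frozen} has a solution $\Phi(y,z)=(Y,Z)$ in $\mathcal{B}_\beta$.
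\end{lemma}

\begin{proof}
Put $a_t=\|\xi\|_\infty+A\int_t^T(1+\beta_s^m)\,ds$, so that $a_t\le\beta_t/6$. By \eqref{bounds} and \eqref{growth} with $\theta=\sigma$,
\begin{equation}\label{twosided}
\max\Big\{\xi^i+\int_t^TF^i_s\,ds,\ -\sum_j\sigma^j\Big(\xi^j+\int_t^TF^j_s\,ds\Big)\Big\}\le a_t+\frac18\int_t^T|z_s|_\sigma^2ds.
\end{equation}
Since $q_0(z)$ is finite, $M^i_t=E_t\exp(\xi^i+\int_0^TF^i_s\,ds)$ is a strictly positive continuous martingale. By martingale representation, $dM^i=M^iZ^i\,dW$ for a predictable $Z^i$ with $\int_0^T|Z^i_s|^2ds<\infty$ a.s. Let $Y^i_t=\ln M^i_t-\int_0^tF^i_s\,ds$. It\^o's formula shows that $(Y,Z)$ solves \eqref{frozen}, and \eqref{twosided} gives
\begin{equation}\label{upper}
Y^i_t=\ln E_t\exp\Big(\xi^i+\int_t^TF^i_s\,ds\Big)\le a_t+q_t(z).
\end{equation}

Let $N=\sum_i\sigma^iZ^i\cdot W$. As $\sum_i\sigma^i\le\frac14$, the Cauchy--Schwarz inequality gives $d\langle N\rangle_s\le\frac14|Z_s|_\sigma^2ds$. Add the equations \eqref{frozen} with weights $\sigma^i$, subtract $\frac12(\langle N\rangle_T-\langle N\rangle_t)$ and use \eqref{twosided}. This yields
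\begin{equation*}
\frac14\int_t^T|Z_s|_\sigma^2ds\le\sum_i\sigma^iY^i_t+a_t+\frac18\int_t^T|z_s|_\sigma^2ds+\ln\frac{\mathcal{E}_T(N)}{\mathcal{E}_t(N)}.
\end{equation*}
Divide by $2$, exponentiate, and apply the conditional Cauchy--Schwarz inequality. Since $E_t[\mathcal{E}_T(N)/\mathcal{E}_t(N)]\le1$, we obtain
\begin{equation*}
2q_t(Z)\le\sum_i\sigma^iY^i_t+a_t+q_t(z).
\end{equation*}
By \eqref{upper}, $|Y^i_t|+Y^i_t\le2(a_t+q_t(z))$. Hence
\begin{equation*}
\sum_i\sigma^i|Y^i_t|+2q_t(Z)\le\frac32\big(a_t+q_t(z)\big)\le\frac32\Big(\frac{\beta_t}6+\frac{\beta_t}2\Big)=\beta_t.
\end{equation*}
So $(Y,Z)$ satisfies \eqref{set}. It then satisfies \eqref{bounds}, and lies in $\mathcal{B}_\beta$.
\end{proof}

The second estimate uses the following equivalent norms on $\mathcal{B}$, for $0<\theta\le\frac12$ and $\lambda\ge0$:
\begin{equation*}
\|(y,z)\|_{\theta,\lambda}^2=\sup_{t\le T}\Big\|e^{\lambda t}|y_t|_\theta^2+E_t\int_t^Te^{\lambda s}|z_s|_\theta^2ds\Big\|_\infty.
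\end{equation*}

\begin{lemma}\label{con}
For every $R>0$ there are $\theta$ and $\lambda$, depending only on $n,\alpha,C,R$ and an upper bound for $T$, with the following property. If $(Y,Z)$ and $(\bar Y,\bar Z)$ solve \eqref{frozen} for $(y,z)$ and $(\bar y,\bar z)$ respectively, and all four pairs have norm at most $R$ in $\mathcal{B}$, then
\begin{equation*}
\|(\delta Y,\delta Z)\|_{\theta,\lambda}^2\le\tfrac12\|(\delta y,\delta z)\|_{\theta,\lambda}^2.
\end{equation*}
\end{lemma}

\begin{proof}
Put $K_1=9nC^2(4+R)^2$ and $K_2=2e^{2R}+4e^{4R}K_1$. Fix $\theta\in(0,\frac12]$ so small that
\begin{equation}\label{theta}
3(T+2R^2)(K_2+1)\theta\le\tfrac18.
\end{equation}
Since $\alpha^+<1$, we can then choose $L\ge\theta^{-n-1}\vee2A_\theta(1+R^m)$ such that $\theta^{-n}r^{2\alpha^+}\le\theta r^2+L$ for all $r\ge1$. Finally, let $\lambda=K_2L$.

\emph{Step 1.} Let $\rho_s=1+|z_s|+|\bar z_s|$ and $w_s=\theta\rho_s^2+L$. By \eqref{growth},
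\begin{equation}\label{sumF}
F^i+\bar F^i\le w.
\end{equation}
Square \eqref{lip}, sum with weights $\theta^i$ and use \eqref{weights}. By the choice of $L$,
\begin{align}
|\delta F|_\theta^2&\le3C^2(4+R)^2\Big(\theta^{-n}\rho^2|\delta y|_\theta^2+\big(\theta^{-n}\rho^{2\alpha^+}+2n\theta\rho^2\big)|\delta z|_\theta^2\Big)\notag\\
&\le K_1w\big(\theta\rho^2|\delta y|_\theta^2+|\delta z|_\theta^2\big).\label{diffF}
\end{align}

\emph{Step 2.} Let $H^i=e^{(Y^i+\bar Y^i)/2}$ and
\begin{equation*}
\Psi^i=\big(e^{Y^i/2}-e^{\bar Y^i/2}\big)^2=e^{Y^i}+e^{\bar Y^i}-2H^i.
\end{equation*}
By It\^o's formula, the drifts of $e^{Y^i}$, $e^{\bar Y^i}$ and $H^i$ are $-e^{Y^i}F^i$, $-e^{\bar Y^i}\bar F^i$ and $-H^i\big(\frac18|\delta Z^i|^2+\frac12(F^i+\bar F^i)\big)$. So $\Psi^i$ has drift
\begin{equation*}
\tfrac14H^i|\delta Z^i|^2-\tfrac12(F^i+\bar F^i)\Psi^i-\tfrac12\big(e^{Y^i}-e^{\bar Y^i}\big)\delta F^i.
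\end{equation*}
Its local martingale part is a square integrable martingale, because all four pairs lie in $\mathcal{B}$. Moreover $\Psi^i_T=0$, $H^i\ge e^{-R}$, and the mean value theorem gives
\begin{equation*}
\tfrac14e^{-R}|\delta Y^i|^2\le\Psi^i\le\tfrac14e^{R}|\delta Y^i|^2,\qquad
\big|e^{Y^i}-e^{\bar Y^i}\big|\le e^R|\delta Y^i|.
\end{equation*}
Integrate $d(e^{\lambda s}\Psi^i_s)$ over $[t,T]$, take $E_t$, and sum with weights $4e^R\theta^i$. Using first \eqref{sumF}, and then \eqref{diffF} with $ab\le a^2+\frac14b^2$, we find
\begin{align}
&e^{\lambda t}|\delta Y_t|_\theta^2+E_t\int_t^Te^{\lambda s}\big(\lambda|\delta Y_s|_\theta^2+|\delta Z_s|_\theta^2\big)ds\notag\\
&\quad\le2e^{2R}E_t\int_t^Te^{\lambda s}\big(w_s|\delta Y_s|_\theta^2+|\delta Y_s|_\theta|\delta F_s|_\theta\big)ds\notag\\
&\quad\le E_t\int_t^Te^{\lambda s}\Big(K_2w_s|\delta Y_s|_\theta^2+\tfrac14\theta\rho_s^2|\delta y_s|_\theta^2+\tfrac14|\delta z_s|_\theta^2\Big)ds.\label{energy}
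\end{align}

\emph{Step 3.} Since $K_2w=K_2\theta\rho^2+\lambda$, the terms $\lambda|\delta Y_s|_\theta^2$ in \eqref{energy} cancel. Let $D=\|(\delta Y,\delta Z)\|_{\theta,\lambda}^2$ and $D'=\|(\delta y,\delta z)\|_{\theta,\lambda}^2$, both finite. We have
\begin{equation*}
e^{\lambda s}|\delta Y_s|_\theta^2\le D,\qquad e^{\lambda s}|\delta y_s|_\theta^2\le D',\qquad E_t\int_t^T\rho_s^2ds\le3(T+2R^2).
\end{equation*}
Therefore \eqref{energy} and \eqref{theta} give
\begin{equation}\label{last}
D\le3(T+2R^2)\theta\,(K_2D+D')+\tfrac14D'\le\tfrac18D+\tfrac38D',
\end{equation}
and so $D\le\frac37D'$.
\end{proof}

Both theorems now reduce to finding a function $\beta$ that satisfies \eqref{ode}. On a short interval a constant will do.

\begin{theorem}\label{local}
Under (A1)--(A4), there are positive constants $T_\eta,C_1,C_2$, depending only on $n,\alpha,C$ and $\|\xi\|_\infty$, for which the following holds. If $T\le T_\eta$, then \eqref{Eq1} has exactly one solution with $(Y,Z\cdot W)\in\mathcal{S}^\infty(\mathbb{R}^n)\times BMO$. It satisfies $\|Y\|_{\mathcal{S}^\infty}\le C_1$ and $\|Z\cdot W\|_{BMO}\le C_2$.
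\end{theorem}

\begin{proof}
Let $b=1+6\|\xi\|_\infty$ and $T_\eta=1/(6A(1+b^2))$. For $T\le T_\eta$, the constant function $\beta=b$ satisfies \eqref{ode}. By Lemmas \ref{inv} and \ref{con}, $\Phi$ is a contraction of the nonempty closed bounded set $\mathcal{B}_\beta$ in an equivalent norm. Its fixed point solves \eqref{Eq1}, and \eqref{bounds} gives the bounds with $C_1=\sigma^{-n}b$ and $C_2=2\sqrt{C_1}$.

Any solution of \eqref{Eq1} in $\mathcal{B}$ solves \eqref{frozen} with itself as $(y,z)$. Given two such solutions, Lemma \ref{con} with $R$ larger than both their norms shows that they coincide.
\end{proof}

When the $l^i$ are bounded, \eqref{ode} is linear and can be solved on any interval.

\begin{theorem}\label{global}
Suppose that (A1)--(A4) hold and that $|l^i|\le C$ for $i=1,\dots,n$. Then, for every $T>0$, system \eqref{Eq1} has exactly one solution with $(Y,Z\cdot W)\in\mathcal{S}^\infty(\mathbb{R}^n)\times BMO$.
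\end{theorem}

\begin{proof}
Here $m=1$, and $\beta_t=(1+6\|\xi\|_\infty)e^{6A(T-t)}-1$ satisfies \eqref{ode} with equality. As before, $\Phi$ has a fixed point in $\mathcal{B}_\beta$, and Lemma \ref{con} gives uniqueness in $\mathcal{B}$.
\end{proof}

\section{Generators depending on the past of the value process}
Luo \cite[Section 3]{L} also studies equations of the form
\begin{equation}\label{Eq2}
Y^i_t=\xi^i+\int_t^T\Big(\tfrac12|Z^i_s|^2+f^i(s,G^i_s(Y),Z_s)\Big)ds-\int_t^TZ^i_s\,dW_s,
\end{equation}
on a short interval, and for diagonal systems also with a short delay. The two lemmas above apply to both situations. Let $\epsilon>0$ and $I_t=[(t-\epsilon)^+,t]$, and assume:
\begin{itemize}
\item[(A5)] each $G^i:[0,T]\times C([0,T];\mathbb{R}^n)\to\mathbb{R}^n$ is Borel, $G^i_t(0)=0$, and
\[
|G^i_t(y)-G^i_t(\bar y)|\le\sup_{u\in I_t}|y_u-\bar y_u|.
\]
\end{itemize}
Taking $\epsilon\ge T$ allows dependence on the whole past.

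\begin{theorem}\label{path}
Suppose that (A1)--(A5) hold.
\begin{itemize}
\item[(i)] There are positive $T_\eta,C_1,C_2$, depending only on $n,\alpha,C,\|\xi\|_\infty$, such that for $T\le T_\eta$ and any $\epsilon$, exactly one solution of \eqref{Eq2} satisfies $\|Y\|_{\mathcal{S}^\infty}\le C_1$ and $\|Z\cdot W\|_{BMO}\le C_2$.
\item[(ii)] If $|l^i|\le C$ for all $i$, the same conclusion holds for every $T$ provided that $\epsilon\le\epsilon_0$. Here $\epsilon_0>0$, $C_1$ and $C_2$ depend only on $n,\alpha,C,\|\xi\|_\infty$ and $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $F^i_s=f^i(s,G^i_s(y),z_s)$ in \eqref{frozen}. The bounds \eqref{growth} and \eqref{lip} were derived row by row. By (A5), they remain true with $|y|$ and $|\delta y|$ replaced by $\sup_{u\in I_s}|y_u|$ and $\sup_{u\in I_s}|\delta y_u|$.

Consequently Lemma \ref{inv} holds for nonincreasing $\beta$, once $\beta_s$ is replaced by $\beta_{(s-\epsilon)^+}$ under the integral in \eqref{ode} and in $a_t$. In the proof of Lemma \ref{con}, the term $|\delta y_s|_\theta^2$ becomes $\sup_{u\in I_s}|\delta y_u|_\theta^2$, and
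\begin{equation*}
e^{\lambda s}\sup_{u\in I_s}|\delta y_u|_\theta^2\le e^{\lambda(\epsilon\wedge T)}D'.
\end{equation*}
If $\lambda(\epsilon\wedge T)\le1$, the extra factor is less than $4$ and is absorbed by the coefficient $\frac14$ in \eqref{energy}. Then \eqref{last} is unchanged, and Lemma \ref{con} holds.

Let $b=1+6\|\xi\|_\infty$. In case (i), take $\beta=b$ and $T\le1\wedge(6A(1+b^2))^{-1}$. In case (ii), take $\beta_t=be^{18A(T-t)}-1$ and $\epsilon\le1/(18A)$, so that $1+\beta_{(s-\epsilon)^+}\le3(1+\beta_s)$. In both cases the modified inequality \eqref{ode} holds. Put $C_1=\sigma^{-n}\beta_0$ and $C_2=2\sqrt{C_1}$. Let $\lambda$ be given by Lemma \ref{con} for $R=C_1\vee C_2$, with $1$ as the upper bound for $T$ in case (i). Require in addition that $T\le1/\lambda$ in case (i) and $\epsilon\le1/\lambda$ in case (ii). Then $\Phi$ is a contraction of $\mathcal{B}_\beta$, and Lemma \ref{con} gives uniqueness within the stated bounds.
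\end{proof}

\begin{remark}
Since $\lambda$ depends on $R$, uniqueness in Theorem \ref{path} is asserted only within the stated bounds. Part (i) is Luo's local result for \eqref{Eq2}. Part (ii) allows triangular terms, but does not reproduce the explicit delay threshold or the uniqueness in all of $\mathcal{B}$ stated in \cite{L} for the diagonal case.
\end{remark}

\begin{thebibliography}{99}
\bibitem{B} J.-M. Bismut. Conjugate convex functions in optimal stochastic control. \emph{J. Math. Anal. Appl.} \textbf{44} (1973), 384--404.
\bibitem{BE} P. Briand and R. Elie. A simple constructive approach to quadratic BSDEs with or without delay. \emph{Stochastic Process. Appl.} \textbf{123} (2013), 2921--2939.
\bibitem{D} R. W. R. Darling. Constructing Gamma-martingales with prescribed limit, using backwards SDE. \emph{Ann. Probab.} \textbf{23} (1995), 1234--1261.
\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} \textbf{7} (1997), 1--71.
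\bibitem{FHT1} S. Fan, Y. Hu and S. Tang. On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions. \emph{C. R. Math. Acad. Sci. Paris} \textbf{358} (2020), 227--235.
\bibitem{FHT2} S. Fan, Y. Hu and S. Tang. Multi-dimensional backward stochastic differential equations of diagonally quadratic generators: the general result. \emph{J. Differential Equations} \textbf{368} (2023), 105--135.
\bibitem{FHT3} S. Fan, Y. Hu and S. Tang. Multi-dimensional non-Markovian backward stochastic differential equations of interactively quadratic generators. \emph{Electron. J. Probab.} \textbf{30} (2025). arXiv:2410.08748.
\bibitem{FHT4} S. Fan, Y. Hu and S. Tang. Systems of quadratic BSDEs with unbounded terminal data. arXiv:2611.29271 (2026).
\bibitem{FR} C. Frei and G. dos Reis. A financial market with interacting investors: does an equilibrium exist? \emph{Math. Financ. Econ.} \textbf{4} (2011), 161--182.
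\bibitem{HT} Y. Hu and S. Tang. Multi-dimensional backward stochastic differential equations of diagonally quadratic generators. \emph{Stochastic Process. Appl.} \textbf{126} (2016), 1066--1086.
\bibitem{JZ} J. Jackson and G. \v{Z}itkovi\'c. Existence and uniqueness for non-Markovian triangular quadratic BSDEs. \emph{SIAM J. Control Optim.} \textbf{60} (2022). arXiv:2101.12302.
\bibitem{Ke} W. S. Kendall. Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence. \emph{Proc. London Math. Soc.} \textbf{61} (1990), 371--406.
\bibitem{Ko} M. Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} \textbf{28} (2000), 558--602.
\bibitem{L} P. Luo. A type of globally solvable BSDEs with triangularly quadratic generators. \emph{Electron. J. Probab.} \textbf{25} (2020), no.~112, 1--23. arXiv:1904.11531.
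\bibitem{PP} E. Pardoux and S. Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} \textbf{14} (1990), 55--61.
\bibitem{T} R. Tevzadze. Solvability of backward stochastic differential equations with quadratic growth. \emph{Stochastic Process. Appl.} \textbf{118} (2008), 503--515.
\bibitem{XZ} H. Xing and G. \v{Z}itkovi\'c. A class of globally solvable Markovian quadratic BSDE systems and applications. \emph{Ann. Probab.} \textbf{46} (2018), 491--550.
\end{thebibliography}
\end{document}
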